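# Property (M) without property (D): a short proof by Haar measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcerzak, Rosłanowski and Shelah constructed a continuous map $f:2^\omega\to2^\omega$ no fibre of which can be covered by countably many Borel sets, each having perfectly many disjoint translates. We give a half-page proof with an explicit $f$. Given countably many such sets, each fibre contains a coset of a compact subgroup whose Haar measure makes all of them null.

## 1. Introduction

Let $G=2^\omega$ be the Cantor group, with coordinatewise addition modulo 2. Let $I_0$ be the $\sigma$-ideal generated by the Borel sets $B\subseteq G$ for which there is a nonempty perfect set $P$ such that the translates $B+p$, $p\in P$, are pairwise disjoint.

A translation-invariant ideal has *property (D)* if some such $B$ lies outside it. It has *property (M)* if there is a Borel map $G\to G$ all of whose fibres lie outside it. Balcerzak observed that (D) implies (M) and asked about the converse. The main theorem of *Ideals without ccc* answers this question.

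**Theorem A** (Balcerzak–Rosłanowski–Shelah [1, Theorem 2.1]). *There is a continuous $f:G\to G$ with $f^{-1}(y)\notin I_0$ for every $y\in G$. Consequently, $I_0$ has (M) but not (D).*

### Previous proofs

The proof in [1] obtains $f$ from a counting argument (Lemma 2.2 there). Given a sequence of perfect sets, it introduces finite labelled trees and proves an extension lemma for them (2.3). It uses these to build a new Baire topology on a fibre (2.4–2.6), and finishes with a fusion argument (2.7).

Zakrzewski [5] extended the result on (M) to the $\sigma$-ideal $I_{ccc}\supseteq I_0$, generated by the Borel sets that belong to every invariant ccc $\sigma$-ideal. This is the only other approach I know. It requires invariant ccc ideals other than measure and category, since all but countably many fibres of a Borel map are both null and meagre. As I recall, it uses Fubini products of those two ideals. I could consult only the abstract of [5], so I make no line-by-line comparison with it.

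### What is new

The contribution is the proof in Section 2. It needs no counting lemma, auxiliary topology, Baire category, fusion or auxiliary ideal. Its only tool is the product of uniform probability measures on finite sets. It also gives an explicit function and replaces "perfectly many" by "infinitely many".

Let $M_i$ be the additive group of $2^i\times2^i$ matrices over $\mathbb Z/2$. Cutting $\omega$ into consecutive blocks of lengths $4^i$, we identify $G$, as a topological group, with $\prod_{i\in\omega}M_i$. Define $f:G\to2^\omega$ by

$$
f(x)(i)=\begin{cases}0&\text{if the matrix }x(i)\text{ has a zero row},\\ 1&\text{otherwise.}\end{cases}
$$

Each bit of $f(x)$ depends on finitely many bits of $x$, so $f$ is continuous.

**Theorem B.** *Let $B_0,B_1,\ldots\subseteq G$ be Borel sets. Suppose that for each $n$ there is an infinite set $P_n\subseteq G$ such that the translates $B_n+p$, $p\in P_n$, are pairwise disjoint. Then $f^{-1}(y)\not\subseteq\bigcup_nB_n$ for every $y\in2^\omega$.*

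Theorem A follows at once. Nonempty perfect sets are infinite, so no fibre of $f$ is in $I_0$. Thus $I_0$ is proper and has (M). By its definition, it is invariant, has a Borel basis, contains all singletons and fails (D).

## 2. Proof of Theorem B

Fix $y\in 2^\omega$.

**Step 1. There are subgroups $K_i\le M_i$ with $|K_i|\le2^i$ such that $K=\prod_iK_i$ meets every $P_n$ in an infinite set.**

Since $G$ is compact, each $P_n$ has an accumulation point. After translating $P_n$, we may assume that this point is $0$. Let $(n_k)_{k\in\omega}$ list every natural number infinitely often. Choose pairwise distinct points $d_k\in P_{n_k}$ so close to $0$ that $d_k(i)=0$ for all $i\le k$.

Let $K_i$ be the subgroup generated by $d_0(i),\ldots,d_{i-1}(i)$. These generators have order at most 2, so $|K_i|\le2^i$. For $k\ge i$ we have $d_k(i)=0\in K_i$. Hence every $d_k$ belongs to $K$, and each $K\cap P_n$ is infinite.

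**Step 2. Some coset $x+K$ is contained in $f^{-1}(y)$.**

Fix $i$, and list $K_i$ as $A_1,\ldots,A_{2^i}$, allowing repetitions. Define the matrix $x(i)$ as follows.

- If $y(i)=0$, let the $r$-th row of $x(i)$ be the $r$-th row of $A_r$, for each $r$. Then every $x(i)+A_r$ has a zero row.
- If $y(i)=1$, let the $r$-th column of $x(i)$ be the $r$-th column of $A_r$ with all bits flipped, for each $r$. Then every $x(i)+A_r$ has a column of ones, and hence no zero row.

Thus $f(x+z)=y$ for all $z\in K$.

**Step 3. The sets $B_n$ do not cover $x+K$.**

Let $\mu$ be the product of the uniform probability measures on the finite sets $x(i)+K_i$, viewed as a Borel measure on $G$. Then $\mu(x+K)=1$, and $\mu$ is invariant under translation by elements of $K$.

For each $n$, the family $(B_n+p)_{p\in K\cap P_n}$ is an infinite disjoint family of sets of measure $\mu(B_n)$. Hence $\mu(B_n)=0$. So $\bigcup_nB_n$ is $\mu$-null and cannot contain $x+K$. ∎

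### Sources of the ideas

Defining $f$ block by block, from two-colourings in which many translates of either colour class intersect, is the idea of [1]. That paper also notes that $I_0$ is proper because its generators have Haar measure zero. The point of the present proof is that this same observation, applied in a subgroup chosen after the sets $P_n$, proves the whole theorem.

The test "has a zero row" is a form of the tribes function of Ben-Or and Linial [3]. Translating a thin set into a product set one coordinate at a time is a familiar device; see Elekes and Steprāns [4]. Banakh and Jabłońska thin a null sequence for that purpose in [2, Example 2.4], and build a measure from a null sequence in [2, Theorem 6.1].

## 3. Two supplements

Nothing in this section is needed for Theorems A and B. We show that the same $f$ works for two other ideals containing $I_0$.

### Null-finite sets

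**Proposition C.** *Theorem B remains true if we assume only that, for each $n$, every point of $G$ lies in $B_n+p$ for just finitely many $p\in P_n$.*

*Proof.* Only the proof that $\mu(B_n)=0$ changes. Take distinct $p_0,p_1,\ldots\in K\cap P_n$. The sets $\bigcup_{j\ge l}(B_n+p_j)$ decrease with $l$ and have measure at least $\mu(B_n)$. Their intersection is empty by hypothesis, so $\mu(B_n)=0$. ∎

The sets allowed here are the Borel *null-finite* sets [2, Proposition 4.1]. A uniformly random $m\times m$ matrix has a zero row with probability at most $m2^{-m}\le\frac12$. So $f^{-1}(0)$ is a compact set of Haar measure zero that cannot be covered by countably many Borel null-finite sets. For covers by *closed* null-finite sets, an example in another compact group is [2, Example 7.1].

### Zakrzewski's ideal

An ideal is *ccc* if every disjoint family of Borel sets outside it is countable. The next proposition recovers property (M) for $I_{ccc}$, with our continuous $f$ as the witness. It borrows from [1] the idea of a finer topology whose basic sets are compact in the usual one.

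**Proposition D.** *For every $y$ there is an invariant ccc $\sigma$-ideal $J$ on $G$, having a Borel basis and containing all singletons, such that $f^{-1}(y)\notin J$. Hence no fibre of $f$ belongs to $I_{ccc}$.*

*Proof.* Write $H=f^{-1}(y)=\prod_iC_i$ with $C_i\subseteq M_i$. The construction in Step 2 applies to arbitrary matrices $A_1,\ldots,A_{2^i}$, and shows that

$$\text{any }2^i\text{ translates of }C_i\text{ have a common point.}\tag{$*$}$$

Call a nonempty product $U=\prod_iU_i\subseteq G$ a *box of order $m\ge1$* if, for every $i\ge m$, the set $U_i$ is an intersection of $m$ translates of $C_i$, with repetitions allowed. The set $H$ is a box. Translates of boxes are boxes, and so is any nonempty intersection of two boxes. Thus the boxes form a base of a translation-invariant topology $\tau$ on $G$. Shrinking finitely many factors of a box to singletons gives another box, so $\tau$ refines the usual topology.

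No box is $\tau$-meagre. Indeed, given $\tau$-nowhere dense sets $N_k$, choose a decreasing sequence of boxes inside the given box, with the $k$-th avoiding $N_k$. These boxes have a common point, since they are compact in the usual topology.

Let $J$ consist of all subsets of $\tau$-meagre Borel sets. This is an invariant $\sigma$-ideal with a Borel basis, and $H\notin J$. If $U$ is a box of order $m$, then $U_m$ meets each of its translates, by $(*)$ and $2m\le2^m$. So no box is a singleton. Singletons are therefore $\tau$-nowhere dense and belong to $J$.

It remains to check ccc. By $(*)$, two boxes of order $m$ with the same first $m$ factors intersect. Hence every disjoint family of boxes is countable. Each Borel set has the $\tau$-Baire property, so each Borel set outside $J$ is $\tau$-comeagre in some box. Disjoint Borel sets yield disjoint boxes, since otherwise the intersection of the two boxes would be a $\tau$-meagre box. Thus $J$ is ccc. ∎
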